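\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[An area gap for CMC hypersurfaces with spherical boundary]{An area gap for constant mean curvature hypersurfaces with spherical boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact immersed hypersurface of $\R^{n+1}$ with small constant mean curvature $H\ne0$, bounded by the unit $(n-1)$-sphere, is either a spherical cap or has at least the area of a whole sphere of radius $1/|H|$ plus that of the flat disk, up to an error that tends to zero with $H$. The topology and the dimension are arbitrary.
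\end{abstract}

\maketitle

\section{Introduction}

For $0<|H|<1$, the unit circle bounds a small and a large spherical cap of mean curvature $H$. Answering a question of Gulliver and Kusner, J.~M.~Espinar \cite{Esp26} and D.~Maximo and I.~Nunes \cite{MN26} have shown that it bounds no other immersed disk of mean curvature $H$. R.~L\'opez \cite{Lop26} has extended this to $\mathbb S^3$ and $\mathbb H^3$. These theorems do not extend to higher genus, as the examples of Kapouleas show \cite{Kap91}.

It is therefore natural to ask what singles out the caps among surfaces of all topological types. The classical answers restrict the position of the surface: it lies in a ball of radius $1/|H|$ \cite{Bar91}, or it is embedded and meets the boundary plane in a controlled way \cite{Koi86,BEMR91}. No restriction is needed if $|H|=1$ \cite{BE91}. In terms of area, L\'opez and Montiel characterized the caps among disks whose area is at most that of the large cap \cite{LM95}, and among surfaces of any genus with area at most $\pi/H^2$ \cite{LM96}. The latter bound is only satisfied by small caps. See \cite{Lop25} for a survey.

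We show that, at both ends of the range of $H$, every other solution has asymptotically at least the area of a \emph{whole sphere together with the small cap}. Let $P=\R^n\times\{0\}\subset\R^{n+1}$ with $n\ge2$, let $D\subset P$ be the closed unit disk, and put $C=\partial D$, $\omega=|D|$ and $\sigma=|\mathbb S^n|$. We say that $M$ \emph{spans} $C$ if $M$ is a compact connected $n$-manifold with a smooth immersion $x\colon M\to\R^{n+1}$ that maps $\partial M$ diffeomorphically onto $C$.

\begin{theorem}\label{thm:A}
For every $n\ge2$ and $\delta>0$ there is $\varepsilon>0$ with the following property. Let $M$ span $C$ with constant mean curvature $H\ne0$, and suppose that $M$ is not a spherical cap.
\begin{enumerate}
\item[(i)] If $|H|<\varepsilon$, then $|M|>\sigma|H|^{-n}+(1-\delta)\,\omega$.
\item[(ii)] If $n=2$ and $|H|>1-\varepsilon$, then $|M|>6\pi-\delta$.
\end{enumerate}
\end{theorem}

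As $H\to0$, the two caps have areas $\omega+o(1)$ and $\sigma|H|^{-n}-\omega+o(1)$. Thus, for small $H$, they are the only hypersurfaces spanning $C$ whose area does not exceed that of the sphere of the same mean curvature. Neither embeddedness nor stability is assumed.

Part (i) is the main result. It rests on the following statement about the boundary, where $\varphi$ denotes the angle between $M$ and $D$ along $C$.

\begin{theorem}\label{thm:B}
For every $n\ge2$ and $\delta>0$ there is $\varepsilon>0$ with the following property. If $M$ spans $C$ with constant mean curvature $0<|H|<\varepsilon$ and $|M|\le(1+\varepsilon)\sigma|H|^{-n}$, then either $M$ is a large spherical cap, or the mean value of $\cos\varphi$ on $C$ is greater than $1-\delta$.
\end{theorem}

We let $H\to0$ and look at $M$ at the two scales $1$ and $1/H$, as Ros and Rosenberg did for embedded surfaces in a half-space \cite{RR96}. At the first scale one sees a minimal hypersurface, possibly singular and of infinite topology, with a single planar end that may be tilted with respect to $P$. The new ingredient is an identity for the second moment of the Gauss map about the normal of this end (Proposition~\ref{prop:key}). Evaluated on the bisector of the normals of the end and of $P$, it forces either the end to be horizontal or the angle $\varphi$ to vanish. It uses only first variations and no primitives of closed forms, which is why the topology plays no role.

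These results do not settle the spherical cap conjectures for embedded or for stable surfaces \cite{Lop25}. The constant $\varepsilon$ comes from compactness, and we make no claim about intermediate values of $H$ or about the sharpness of the bounds.

Section~\ref{sec:prelim} collects the flux formulas, the moment identity and the results that we quote. Theorem~\ref{thm:B} is proved in Section~\ref{sec:B} and Theorem~\ref{thm:A} in Section~\ref{sec:A}.

\section{Preliminaries}\label{sec:prelim}

Let $e$ be the last coordinate vector of $\R^{n+1}$, let $e_r$ be the position vector along $C$, and let $B_\rho$ be the open ball of radius $\rho$ about the origin. Vectors of $P$ are called horizontal. We write $M\cap U$ for $x^{-1}(U)$.

Let $M$ span $C$ with constant mean curvature $H\neq0$, so that $M$ is orientable. We define the angle $\varphi$ by means of the outward conormal $\mu$, and choose the unit normal $N$, so that along $C$
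\[
\mu=\cos\varphi\,e_r-\sin\varphi\,e,\qquad N=\sin\varphi\,e_r+\cos\varphi\,e .
\]
Then $(M,N)$ and $(D,e)$ have the same oriented boundary. Our sign convention is $\Delta x=-nHN$. After a reflection in $P$ we assume $H>0$. We set
\[
\kappa=\frac1{n\omega}\int_C\cos\varphi,\qquad \mathcal V=\frac1{n+1}\int_M\langle x,N\rangle .
\]
Thus $\kappa\in[-1,1]$ is the mean of $\cos\varphi$, and $\mathcal V$ is the algebraic volume enclosed by $M$ and $D$. For a compact domain $M'\subset M$ with outward conormal $\mu$ and any vector field $Y$,
\begin{equation}\label{eq:first}
\int_{M'}\dv_MY=\int_{\partial M'}\langle Y,\mu\rangle+nH\int_{M'}\langle Y,N\rangle .
\end{equation}
The next lemma is standard; see \cite{KKS89,LM96}.

\begin{lemma}[Flux formulas]\label{lem:flux}
Every Killing field $Y$ satisfies $\int_C\langle Y,\mu\rangle=-nH\int_D\langle Y,e\rangle$. In particular the mean of $\sin\varphi$ is $H$, and $\int_C\sin\varphi\,e_r=0$. Moreover,
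\begin{equation}\label{eq:mink}
|M|=\omega\kappa+(n+1)H\mathcal V .
\end{equation}
\end{lemma}

\begin{proof}
A Killing field has $\dv_MY=0$, and $\int_M\langle Y,N\rangle=\int_D\langle Y,e\rangle$ by Stokes' theorem. So the first formula follows from \eqref{eq:first}. The particular cases are $Y=e$ and $Y=\langle x,a\rangle e-\langle x,e\rangle a$ with $a$ horizontal. For \eqref{eq:mink}, take $Y=x$ in \eqref{eq:first}.
\end{proof}

The second half of the following lemma is due to Barbosa \cite{Bar91}.

\begin{lemma}\label{lem:cap}
If $\varphi$ is constant, or if $x(M)\subset B_{1/H}$, then $M$ is a spherical cap.
\end{lemma}

\begin{proof}
If $\varphi$ is constant, then $\sin\varphi=H$, so $M$ has the same Cauchy data along $C$ as a cap $K$. By unique continuation $x(M)$ lies in the sphere containing $K$. The component of $x^{-1}(\operatorname{int}K)$ adjacent to $\partial M$ covers $\operatorname{int}K$, hence is a copy of it. Its union with $\partial M$ is open and closed in $M$, so $M=K$.

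Suppose $x(M)\subset B_{1/H}$. Translate this ball upwards, or downwards, until its boundary contains $C$. By the maximum principle $M$ stays in the closed ball. So $M$ lies in the lens bounded by the two small caps, and $\sin\varphi\le H$ and $\cos\varphi>0$ on $C$. By Lemma~\ref{lem:flux}, $\varphi$ is constant.
\end{proof}

We now compare a piece of $M$ with a flat disk. Let $M'\subset M$ be a compact domain whose boundary is the disjoint union of $\partial M$ and a submanifold $\gamma$. Let $D'$ be a flat $n$-disk with unit normal $\nu$, and put
\begin{align*}
E_1&=\int_\gamma x\otimes\mu-|D'|\,(I-\nu\otimes\nu)+nH\int_{M'}x\otimes N,\\
E_2&=\int_{M'}N-|D'|\,\nu-\omega\,e ,
\end{align*}
and $\mathcal E=|E_1|+|E_2|$. These terms would vanish if $H=0$ and if $M'$ had the same boundary and conormal as $D'$ along $\gamma$, with $N=\nu$ there.

\begin{proposition}\label{prop:key}
There is a constant $c=c(n)$ such that:
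\begin{enumerate}
\item[(a)] $\big|\,|M'|-|D'|-\omega\kappa\,\big|\le c\,\mathcal E$.
\item[(b)] $(1+\langle\nu,e\rangle)^2\,(1-\kappa)\le c\,\mathcal E$.
\item[(c)] If $\nu=-e$, then $\int_{M'}\big(1-\langle N,e\rangle^2\big)\le c\,\mathcal E$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flux},
\[
T:=\int_Cx\otimes\mu=\int_C\cos\varphi\;e_r\otimes e_r .
\]
This tensor is symmetric, $Te=0$ and $\tr T=n\omega\kappa$. Applying \eqref{eq:first} to all linear vector fields gives
\begin{equation}\label{eq:stress}
\int_{M'}(I-N\otimes N)=|D'|\,(I-\nu\otimes\nu)+T+E_1 ,
\end{equation}
whose trace is (a). Consider the positive semidefinite form
\[
G=\int_{M'}(N-\nu)\otimes(N-\nu).
\]
Expand it and insert \eqref{eq:stress}, (a) and the definition of $E_2$. The terms containing $|D'|$ cancel, and we obtain
\begin{equation}\label{eq:G}
G=\omega\kappa\,(e\otimes e+\nu\otimes\nu)-\omega\,(e\otimes\nu+\nu\otimes e)+S+O(\mathcal E),
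\end{equation}
where $S=\omega\kappa\,(I-e\otimes e)-T$ satisfies $Se=0$ and $\tr S=0$.

Choose an orthonormal basis $e_1,\dots,e_n$ of $P$ such that $\nu=a\,e_1+b\,e$, and let $w=\nu+e$. Then $\langle w,e\rangle=\langle w,\nu\rangle=1+b$, while $e_2,\dots,e_n$ are orthogonal to both $e$ and $\nu$. Also
\[
S(w,w)+a^2\sum_{j=2}^nS(e_j,e_j)=a^2\tr S=0 .
\]
Therefore \eqref{eq:G} yields
\[
0\le G(w,w)+a^2\sum_{j=2}^nG(e_j,e_j)=-2\omega(1+b)^2(1-\kappa)+O(\mathcal E),
\]
which is (b). If $\nu=-e$, the integral in (c) is $\sum_{j=1}^nG(e_j,e_j)=\tr S+O(\mathcal E)=O(\mathcal E)$.
\end{proof}

We shall use the following known facts. For a varifold $V$, the symbols $\|V\|$ and $\|\delta V\|$ denote its weight and its first variation measure.

\begin{enumerate}
\item[(F1)] (Allard \cite{All72,All75}, and Schauder estimates.) Let $M_k$ be compact immersed hypersurfaces with uniformly bounded constant mean curvatures, and locally uniformly bounded areas and boundary measures. A subsequence converges to an integral varifold $V$. Away from the limit of the boundaries, $M_k$ converges to the support of $V$ locally in Hausdorff distance, and it converges smoothly, with one sheet, near each point of density $1$. If every $M_k$ spans $C$, the convergence is also smooth up to the boundary, with one sheet, near each point of $C$ of density $1/2$.

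\item[(F2)] (Almgren \cite{Alm86}.) A nonzero compactly supported integral $n$-varifold with $\|\delta V\|\le n\|V\|$ has mass at least $\sigma$. Equality holds only for a unit sphere of multiplicity one.

\item[(F3)] (\cite{AA81,Sim85,Sch83}.) Suppose that an integral varifold is stationary outside a compact set and has a hyperplane of multiplicity one as a tangent cone at infinity. Then, outside a compact set, it is a graph over an affine hyperplane $\Pi$ of a function
\[
f(y)=\alpha\,\Phi(|y|)+\frac{\langle p,y\rangle}{|y|^{n}}+O(|y|^{-n}),
\]
where $\Phi(t)=\log t$ if $n=2$ and $\Phi(t)=t^{2-n}$ if $n\ge3$. The gradient of the remainder is $O(|y|^{-n-1})$.

\item[(F4)] (Isoperimetric inequality; see \cite{Alm86}.) An integral $n$-cycle in $\R^{n+1}$ of mass at most $A$ and algebraic volume $v$ satisfies $A^{n+1}\ge\sigma\big((n+1)|v|\big)^n$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

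In this section $M_k$ is a sequence of hypersurfaces spanning $C$, none of them a cap, with constant mean curvatures $H_k>0$ such that
\begin{equation}\label{eq:seq}
H_k\to0,\qquad \limsup_{k\to\infty} H_k^n|M_k|\le\sigma .
\end{equation}
We pass to subsequences without comment, and assume that $\kappa_k\to\kappa_\infty$. A small cap has $\kappa=\sqrt{1-H^2}$, so Theorem~\ref{thm:B} follows once we show that $\kappa_\infty=1$.

\begin{lemma}\label{lem:scales}
The following hold.
\begin{enumerate}
\item[(a)] The hypersurfaces $H_kM_k$ are uniformly bounded and converge to a unit sphere $\Sigma$ through the origin, smoothly and with one sheet away from the origin.
\item[(b)] If $\rho_k\to\infty$ and $H_k\rho_k\to0$, then $\rho_k^{-1}M_k$ subconverges in the same sense, on compact sets, to a hyperplane through the origin.
\item[(c)] The $M_k$ converge to an integral varifold $V$ that is stationary in $\R^{n+1}\setminus C$ and satisfies the hypothesis of {\rm(F3)}.
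\end{enumerate}
\end{lemma}

\begin{proof}
The hypersurfaces $H_kM_k$ have mean curvature one, and their boundaries shrink to the origin with measure tending to zero. Their limit $V_0$ thus satisfies $\|\delta V_0\|\le n\|V_0\|$ and has mass at most $\sigma$. Its support is compact by the monotonicity formula. Since $M_k$ is connected, (F1) shows that the $H_kM_k$ are uniformly bounded, and that the union of the origin and the support of $V_0$ is connected. If $V_0=0$, then $M_k$ lies in $B_{1/H_k}$ for large $k$ and is a cap by Lemma~\ref{lem:cap}. So $V_0\ne0$, and (a) follows from (F2) and (F1).

Let $m_k(\rho)=|M_k\cap B_\rho|$. For almost every $\rho>1$, formula \eqref{eq:first} with $Y=x$ and the coarea formula give
\[
n\,m_k\le\rho\,m_k'+n\omega+nH_k\rho\,m_k .
\]
Integrating, we get
\[
\rho^{-n}m_k(\rho)\le \exp(nH_kR)\,\big(R^{-n}m_k(R)+\omega\rho^{-n}\big),\qquad 1<\rho<R .
\]
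Take $R=\tau/H_k$, and let first $k\to\infty$ and then $\tau\to0$. Since $\Sigma$ has density one at the origin,
\begin{equation}\label{eq:ratio}
\limsup_{k\to\infty}\ \rho_k^{-n}\big(m_k(\rho_k)-\omega\big)\le\omega\qquad\text{whenever }\rho_k>1,\ H_k\rho_k\to0 .
\end{equation}

In case (b), the limit is therefore a stationary integral varifold whose mass in $B_t$ is at most $\omega t^n$ for all $t>0$. By (a) and connectedness, its support meets every sphere centred at the origin, so it contains the origin. By monotonicity it is a cone of density one, that is, a hyperplane. This proves (b).

Taking $\rho_k$ constant in \eqref{eq:ratio}, we see that $V$ exists and that $\|V\|(B_\rho)\le\omega(\rho^n+1)$. Its support meets $\partial B_\rho$ for every $\rho>1$. The argument just given applies to its tangent cones at infinity and proves (c).
\end{proof}

Let $\Pi$ and $f$ be given by (F3), and let $o\in\Pi$ be the origin of the coordinate $y$. On compact parts of the end of $V$, the $M_k$ are graphs over $\Pi$ converging smoothly. Choose the unit normal $\nu$ of $\Pi$ so that the limit of the normals $N_k$ tends to $\nu$ at infinity.

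For large $R$, and $k$ large depending on $R$, we use the following notation. The disk $D_R$ is $\{|y|\le R\}\subset\Pi$. The submanifold $\gamma_{k,R}\subset M_k$ is the part of the graph lying over $\partial D_R$. The domain $M_{k,R}\subset M_k\cap B_{2R}$ is the one bounded by $\partial M_k$ and $\gamma_{k,R}$. Finally $K_{k,R}$ is the cone over $\gamma_{k,R}$ with vertex $o$, oriented by the normal close to $\nu$. We write $o_*(1)$ for any quantity $q_{k,R}$ with
\[
\lim_{R\to\infty}\ \limsup_{k\to\infty}|q_{k,R}|=0 .
\]

\begin{lemma}\label{lem:error}
For $M'=M_{k,R}$ and $D'=D_R$ we have $\mathcal E=o_*(1)$. Moreover $|K_{k,R}|=|D_R|+o_*(1)$.
\end{lemma}

\begin{proof}
Fix $R$ and a Killing field $Y$. By Lemma~\ref{lem:flux} and \eqref{eq:first} on $M_{k,R}$,
\[
\int_{\gamma_{k,R}}\langle Y,\mu\rangle=O(H_k).
\]
Hence every Killing field has zero flux through the end of $V$. The flux of $Y=\nu$ is a nonzero multiple of $\alpha$, so $\alpha=0$. For $a$ parallel to $\Pi$, the flux of $Y=\langle x-o,a\rangle\nu-\langle x-o,\nu\rangle a$ is then
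\[
\lim_{R\to\infty}\int_{|y|=R}\langle a,y\rangle\Big(\frac{\partial f}{\partial|y|}-\frac fR\Big)=-n\omega\langle a,p\rangle .
\]
So $p=0$, and consequently $f=O(|y|^{-n})$ and $\nabla f=O(|y|^{-n-1})$.

Thus, in the limit $k\to\infty$, the position and the conormal of $\gamma_{k,R}$ differ from those of $\partial D_R$ by $O(R^{-n})$ and $O(R^{-n-1})$ respectively. Since $\int_{\partial D_R}x\otimes\mu=|D_R|(I-\nu\otimes\nu)$, we get $\limsup_k|E_1|=O(R^{-1})$.

The limit of the cones is a Lipschitz graph over $D_R$ with slope $O(R^{-n-1})$. So its area is $|D_R|+O(R^{-1})$ and the integral of its normal is $|D_R|\nu+O(R^{-1})$. Since $M_{k,R}-D-K_{k,R}$ is a cycle, the integral of the normal over it vanishes. This gives $\limsup_k|E_2|=O(R^{-1})$.
\end{proof}

\begin{proposition}\label{prop:limit}
If $\kappa_\infty<1$, then $M_k$ converges to $P\setminus\operatorname{int}D$ smoothly on compact sets, up to the boundary and with one sheet, and $N_k\to-e$.
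\end{proposition}

\begin{proof}
By Lemma~\ref{lem:error} and Proposition~\ref{prop:key}(b), $\nu=-e$. By Proposition~\ref{prop:key}(c), almost every tangent plane of $V$ is horizontal. Test the stationarity of $V$ with $\zeta a$, where $a$ is a horizontal vector and $\zeta\in C^\infty_c(\R^{n+1}\setminus C)$. We find that the horizontal derivatives of the measure $\|V\|$ vanish off $C$. Also $\|V\|(C)=0$, because $V$ is rectifiable. So $V$ is a sum, with integer multiplicities, of horizontal hyperplanes, of $D$ and of $P\setminus D$.

Since $V$ has only one sheet near infinity, $\|V\|$ is the area measure of $\Pi$ plus $j$ times the area measure of $D$, for some integer $j\ge-1$. If $j=-1$, then $\Pi=P$. Proposition~\ref{prop:key}(a) gives $j=\kappa_\infty$, so $j\in\{0,-1\}$.

Suppose $j=0$. Then $M_k$ converges to $\Pi$ smoothly and with one sheet off $C$, and no area concentrates on $C$. The normals converge to $\nu$, except that they may converge to $-\nu=e$ on $D$ when $\Pi=P$. Hence
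\[
\int_{M_{k,R}}N_k-|D_R|\,\nu
\]
tends to $0$ or to $2\omega e$. By Lemma~\ref{lem:error} it equals $\omega e+o_*(1)$, a contradiction. Thus $j=-1$. Now $V$ has density $1/2$ along $C$, and (F1) completes the proof.
\end{proof}

\begin{remark}
The same computation applies directly to a complete connected oriented minimal hypersurface bounded by $C$ that has a single end, of the form in (F3) with $\alpha=0$ and $p=0$. It gives that $N$ is vertical or $\varphi\equiv0$. In both cases the hypersurface lies in $P$, whatever its topology.
\end{remark}

It remains to exclude the situation of Proposition~\ref{prop:limit}. We use a weighted blow-up argument of the kind common in gluing constructions; compare \cite{MP01}.

\begin{proposition}\label{prop:kappa}
We have $\kappa_\infty=1$.
\end{proposition}

\begin{proof}
Suppose that $\kappa_\infty<1$. Let $J$ be a skew-symmetric matrix with $Je=0$. On $M_k$, the function $u=\langle Jx,N\rangle$ solves the Jacobi equation $\Delta u+|A|^2u=0$, where $A$ is the shape operator, and it vanishes on $\partial M_k$. There $\langle J\mu,N\rangle=0$, and so
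\[
\partial_\mu u=\langle Jx,dN(\mu)\rangle=\langle dN(Jx),\mu\rangle=d\varphi(Jx).
\]
By Lemma~\ref{lem:cap}, $\varphi$ is not constant. Hence $M_k$ carries a Jacobi field $u_k\not\equiv0$ that vanishes on the boundary. By Green's formula,
\begin{equation}\label{eq:green}
\int_C\langle Y,N_k\rangle\,\partial_\mu u_k=0\qquad\text{for every Killing field }Y .
\end{equation}

By Proposition~\ref{prop:limit}, $|x|\ge1/2$ on $M_k$ for large $k$. Normalize $u_k$ so that $|u_k|\le|x|^{3/2}$, with equality at a point where $|x|=\rho_k$. By Lemma~\ref{lem:scales}(a), $H_k\rho_k$ is bounded. In each of the three cases below, elliptic estimates produce a limit $u\not\equiv0$.

\emph{The case where $\rho_k$ is bounded.} The $u_k$ converge, smoothly up to the boundary, to a harmonic function on $P\setminus\operatorname{int}D$ that vanishes on $C$ and satisfies $|u|\le|y|^{3/2}$. Separation of variables gives
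\[
u=a_0\big(\Phi(|y|)-\Phi(1)\big)+\langle a,y\rangle\big(1-|y|^{-n}\big).
\]
Since $N_k\to-e$, \eqref{eq:green} shows that $\partial_\mu u$ is orthogonal on $C$ to all affine functions. So $a_0=0$ and $a=0$, a contradiction.

\emph{The case $\rho_k\to\infty$ and $H_k\rho_k\to0$.} Regard $\rho_k^{-3/2}u_k$ as a function on $\rho_k^{-1}M_k$. By Lemma~\ref{lem:scales}(b), it converges to a harmonic function on a punctured hyperplane with $|u|\le|y|^{3/2}$. The singularity is removable. The bound at infinity makes $u$ affine, and the bound at the origin then gives $u=0$, a contradiction.

\emph{The case where $H_k\rho_k$ has a positive limit.} Regard $H_k^{3/2}u_k$ as a function on $H_kM_k$. It converges to a solution of $\Delta u+nu=0$ on $\Sigma\setminus\{0\}$ with $|u|\le|x|^{3/2}$. This extends to a first spherical harmonic on $\Sigma$ that vanishes at the origin together with its gradient. Again $u=0$, a contradiction.
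\end{proof}

This proves Theorem~\ref{thm:B}.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

\emph{Part} (i). Suppose that it fails for some $\delta>0$. Then there are hypersurfaces $M_k$ spanning $C$, none of them a cap, with $H_k\to0$ and
\begin{equation}\label{eq:contra}
|M_k|\le\sigma H_k^{-n}+(1-\delta)\,\omega .
\end{equation}
They satisfy \eqref{eq:seq}, so Section~\ref{sec:B} applies. In particular $\kappa_k\to1$ and $H_k^n|M_k|\to\sigma$.

Replace $M_{k,R}$ by the cone $K_{k,R}$. The result $M_k-M_{k,R}+K_{k,R}$ is a cycle. Let $A_{k,R}$ be its area, counted with multiplicity, and $v_{k,R}$ its algebraic volume. Proposition~\ref{prop:key}(a) and Lemma~\ref{lem:error} give
\[
A_{k,R}=|M_k|-\omega+o_*(1).
\]
For fixed $R$, the difference $v_{k,R}-\mathcal V_k$ is bounded independently of $k$. Since $H_k\to0$, formula \eqref{eq:mink} gives
\[
(n+1)H_k\,v_{k,R}=|M_k|-\omega+o_*(1)=A_{k,R}+o_*(1).
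\]
Insert this in (F4) and use that $H_k^nA_{k,R}\to\sigma$ as $k\to\infty$. We obtain
\[
A_{k,R}\ge\sigma H_k^{-n}\Big(1+\frac{o_*(1)}{A_{k,R}}\Big)^n=\sigma H_k^{-n}+o_*(1).
\]
Thus $|M_k|\ge\sigma H_k^{-n}+\omega+o_*(1)$, which contradicts \eqref{eq:contra}.

\medskip
\emph{Part} (ii). By Lemma~\ref{lem:flux}, $H\le1$. Suppose that $n=2$ and that $M_k$ spans $C$, is not a cap, and satisfies $H_k\to1$ and $|M_k|\le6\pi-\delta$. The mean of $\sin\varphi_k$ tends to $1$, so $\int_C|\mu_k+e|\to0$.

Let $V$ be the varifold limit of $M_k$, and let $W$ be the sum of $V$ and the lower unit hemisphere. The outward conormal of this hemisphere is $e$, so the boundary terms in the first variation cancel in the limit. Hence $\|\delta W\|\le2\|W\|$, and $W$ has mass at most $8\pi-\delta$. As in Lemma~\ref{lem:scales}, its support is compact and the $M_k$ are uniformly bounded. By the Li--Yau inequality for varifolds \cite[Appendix]{KS04}, the density of $W$ is everywhere at most its mass divided by $4\pi$, and so it is less than $2$.

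It follows that each tangent cone of $W$ is the cone over a geodesic network whose edges have multiplicity one and whose only possible singular points are triple junctions \cite{AA76}. The union of $M_k$ and the hemisphere is a cycle modulo $2$, and this property passes to limits of integral varifolds with locally bounded first variation \cite{Whi09}. So $W$ and its tangent cones are cycles modulo $2$, which excludes triple junctions. Every tangent cone of $W$ is therefore a plane of multiplicity one.

Consequently $V$ has density $1/2$ on $C$ and density $1$ on the rest of its support. By (F1), $M_k$ converges smoothly and with one sheet to a surface spanning $C$ with $H=1$ and $\varphi\equiv\pi/2$. By Lemma~\ref{lem:cap} this surface is a hemisphere. So $M_k$ is a disk for large $k$, and then it is a cap by \cite{Esp26,MN26}. This contradiction completes the proof. \qed

\begin{thebibliography}{BEMR91}

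\bibitem[All72]{All72} W.~K.~Allard, On the first variation of a varifold, Ann. of Math. 95 (1972), 417--491.

\bibitem[All75]{All75} W.~K.~Allard, On the first variation of a varifold: boundary behavior, Ann. of Math. 101 (1975), 418--446.

\bibitem[AA76]{AA76} W.~K.~Allard, F.~J.~Almgren, The structure of stationary one dimensional varifolds with positive density, Invent. Math. 34 (1976), 83--97.

\bibitem[AA81]{AA81} W.~K.~Allard, F.~J.~Almgren, On the radial behavior of minimal surfaces and the uniqueness of their tangent cones, Ann. of Math. 113 (1981), 215--265.

\bibitem[Alm86]{Alm86} F.~J.~Almgren, Optimal isoperimetric inequalities, Indiana Univ. Math. J. 35 (1986), 451--547.

\bibitem[Bar91]{Bar91} J.~L.~Barbosa, Constant mean curvature surfaces bounded by a planar curve, Mat. Contemp. 1 (1991), 3--15.

\bibitem[BE91]{BE91} F.~Brito, R.~Sa Earp, Geometric configurations of constant mean curvature surfaces with planar boundary, An. Acad. Brasil. Ci\^enc. 63 (1991).

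\bibitem[BEMR91]{BEMR91} F.~Brito, R.~Sa Earp, W.~H.~Meeks, H.~Rosenberg, Structure theorems for constant mean curvature surfaces bounded by a planar curve, Indiana Univ. Math. J. 40 (1991), 333--343.

\bibitem[Esp26]{Esp26} J.~M.~Espinar, The spherical cap conjecture for immersed disks, arXiv:2609.24766.

\bibitem[Kap91]{Kap91} N.~Kapouleas, Compact constant mean curvature surfaces in Euclidean three-space, J. Differential Geom. 33 (1991), 683--715.

\bibitem[Koi86]{Koi86} M.~Koiso, Symmetry of hypersurfaces of constant mean curvature with symmetric boundary, Math. Z. 191 (1986), 567--574.

\bibitem[KKS89]{KKS89} N.~Korevaar, R.~Kusner, B.~Solomon, The structure of complete embedded surfaces with constant mean curvature, J. Differential Geom. 30 (1989), 465--503.

\bibitem[KS04]{KS04} E.~Kuwert, R.~Sch\"atzle, Removability of point singularities of Willmore surfaces, Ann. of Math. 160 (2004), 315--357.

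\bibitem[Lop25]{Lop25} R.~L\'opez, Open problems on compact constant mean curvature surfaces with boundary, arXiv:2505.01143.

\bibitem[Lop26]{Lop26} R.~L\'opez, Constant mean curvature disks with circular boundary in the $3$-sphere and in hyperbolic space, arXiv:2609.39790.

\bibitem[LM95]{LM95} R.~L\'opez, S.~Montiel, Constant mean curvature discs with bounded area, Proc. Amer. Math. Soc. 123 (1995), 1555--1558.

\bibitem[LM96]{LM96} R.~L\'opez, S.~Montiel, Constant mean curvature surfaces with planar boundary, Duke Math. J. 85 (1996), 583--604.

\bibitem[MN26]{MN26} D.~Maximo, I.~Nunes, Constant mean curvature disks with circular boundary, arXiv:2609.28929.

\bibitem[MP01]{MP01} R.~Mazzeo, F.~Pacard, Constant mean curvature surfaces with Delaunay ends, Comm. Anal. Geom. 9 (2001), 169--237.

\bibitem[RR96]{RR96} A.~Ros, H.~Rosenberg, Constant mean curvature surfaces in a half-space of $\R^3$ with boundary in the boundary of the half-space, J. Differential Geom. 44 (1996), 807--817.

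\bibitem[Sch83]{Sch83} R.~Schoen, Uniqueness, symmetry, and embeddedness of minimal surfaces, J. Differential Geom. 18 (1983), 791--809.

\bibitem[Sim85]{Sim85} L.~Simon, Isolated singularities of extrema of geometric variational problems, Lecture Notes in Math. 1161, Springer, 1985, 206--277.

\bibitem[Whi09]{Whi09} B.~White, Currents and flat chains associated to varifolds, with an application to mean curvature flow, Duke Math. J. 148 (2009), 41--62.

\end{thebibliography}

\end{document}
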